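\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indicator}{\mathbf{1}}

\title{Testing whether a Brownian motion is skew:\\
a short proof by imaginary skewness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lejay, Mordecki and Torres showed that, for a discretely observed Brownian path, the maximum likelihood estimator of the skewness converges stably at rate $n^{1/4}$ to a Gaussian mixture governed by the local time. We give a short, self-contained proof, which also corrects a multiplicative constant in the preprint's statement. No limit theorem for local times or for martingales is quoted. The main step is to evaluate the likelihood at an imaginary skewness, where stable convergence reduces to the Chapman--Kolmogorov equation.
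\end{abstract}

\noindent\textbf{Keywords:} Skew Brownian motion, maximum likelihood, stable convergence, local time.

\section{Introduction}

The Skew Brownian motion (SBm) describes a particle that diffuses freely on both sides of a permeable barrier and leaves the barrier with a preference for one side. Given a Brownian motion $B$ on $(\Omega,\cF,\PP)$, a starting point $x\geq0$ and a \emph{skewness parameter} $\theta\in[-1,1]$, it is the unique solution \cite{harrison} of
\begin{equation*}
X_t=x+B_t+\theta\ell_t,
\qquad
\ell_t=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_0^t\indicator_{\{|X_s|<\epsilon\}}\vd s .
\end{equation*}
For $\theta=0$ the barrier has no effect and $X$ is a Brownian motion. Other constructions are surveyed in \cite{lejay}.

To test the hypothesis $\theta=0$ from $n$ equally spaced observations on $[0,T]$, A.~Lejay, E.~Mordecki and S.~Torres \cite{lmt} found the limit law of the maximum likelihood estimator (MLE) under this hypothesis. Their proof inverts a Taylor expansion of the score. Its probabilistic content is imported from two theorems of J.~Jacod \cite{jacod} on approximations of the local time. The deeper of these rests on semigroup estimates and on a functional stable limit theorem for martingales.

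Later work concerns $\theta\neq0$. Consistency is proved in \cite{lmt2}. Mixed normality is proved by A.~Lejay and S.~Mazzonetto \cite{lm}, using an extension of Jacod's theorem \cite{mazzonetto} and an asymptotic inversion formula \cite{delta}. We know of no earlier proof that avoids Jacod's central limit theorem or an extension of it.

We prove the theorem of \cite{lmt} directly, in three steps.
\begin{enumerate}
\item A second moment computation shows that the normalized observed information converges to a multiple of the local time.
\item The likelihood ratio is a polynomial in $\theta$. At an imaginary $\theta$ of order $n^{-1/4}$ it tends weakly to $1$, by the Chapman--Kolmogorov equation. This gives the stable limit of the score.
\item An inequality, valid for every sample, compares the MLE with the ratio of the score to the information. No separate proof of consistency is needed.
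\end{enumerate}
The inputs are the transition density of the SBm and a few textbook properties of Brownian local time.

Each step borrows a known idea. In the first, the comparison with local time through the faster decay of the heat semigroup on functions of zero integral follows \cite{jacod}. In the second, products $\prod(1+\ii y_j)$ stand in for characteristic functions, as in the method of D.~L.~McLeish \cite{mcleish} and its stable form \cite[Chapter~3]{hall}, and they are bounded in the manner of Khas'minskii's lemma \cite{khas}. The third rearranges the likelihood equation as A.~Owen does for empirical likelihood \cite{owen}. What we have not found elsewhere is the observation that McLeish's product is here the likelihood itself, so that its weak limit can be read from the semigroup property.

Section~\ref{sec:mle} contains the theorem and its whole proof. Section~\ref{sec:limit} evaluates the constant in the limit. Section~\ref{sec:more} recovers, by the same method, the higher order development in \cite{lmt} and the limit theorem of \cite{lm}. After a brief conclusion, the Appendix lists the standard facts that we use.

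\section{The maximum likelihood estimator}\label{sec:mle}

Let $p(t,y)=(2\pi t)^{-1/2}e^{-y^2/2t}$ and $h(y,z)=\sgn(z)e^{-2(yz)^+}$, so that $|h|\leq1$. The SBm has transition density
\begin{equation}\label{eq:q}
\begin{split}
q_\theta(t,y,z)&=p(t,z-y)+\theta\sgn(z)\,p(t,|y|+|z|)\\
&=q_0(t,y,z)\bigl(1+\theta h(y/\sqrt t,z/\sqrt t)\bigr).
\end{split}
\end{equation}
Put $\Delta=T/n$, $\xi_j=X_{j\Delta}/\sqrt\Delta$ and $h_j=h(\xi_{j-1},\xi_j)$. The likelihood ratio of the sample $X_\Delta,\dots,X_{n\Delta}$ with respect to Brownian motion, also called the contrast function, is
\begin{equation*}
Z_n(\theta)=\prod_{j=1}^n(1+\theta h_j).
\end{equation*}
Almost surely no $h_j$ vanishes. Then $\log Z_n$ is strictly concave, and $Z_n$ has a unique maximizer $\theta_n$ in $[-1,1]$, the MLE.

Only a path that reaches the barrier carries information on $\theta$, so one conditions on the events
\begin{equation*}
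A_n=\Bigl\{\min_{1\leq j\leq n}X_{j\Delta}<0\Bigr\},
\qquad
A=\Bigl\{\min_{0\leq t\leq T}X_t<0\Bigr\}.
\end{equation*}
Continuity of the path gives $\indicator_{A_n}\to\indicator_A$. We have $\PP(A)>0$, and $\ell_T>0$ almost surely on $A$.

\begin{definition}
Let $U_n$ be random variables on $(\Omega,\cF,\PP)$, and let $U$ be defined on an extension of this space. As in \cite{lmt}, the statement that $U_n\mid A_n$ converges $\cF$-stably to $U\mid A$ means that
\begin{equation*}
\EE[Yf(U_n)\mid A_n]\to\EE[Yf(U)\mid A]
\end{equation*}
whenever $Y$ is bounded and $\cF$-measurable and $f$ is bounded and continuous.
\end{definition}

The limit involves the constant
\begin{equation}\label{eq:kappa}
\kappa=\iint_{\RR^2}h(y,z)^2p(1,z-y)\vd y\vd z\in(0,\infty).
\end{equation}

\begin{theorem}\label{thm:main}
Let $x\geq0$ and $T>0$, and let the true parameter be $\theta=0$. Then
\begin{equation*}
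n^{1/4}\theta_n\mid A_n
\xrightarrow[n\to\infty]{\text{$\cF$-stably}}
\frac{T^{1/4}}{\sqrt\kappa}\,\frac{W(\ell_T)}{\ell_T}\;\Big|\;A,
\end{equation*}
where $W$ is a standard Brownian motion independent of $\cF$. If $x=0$, then $\PP(A)=1$ and the conditioning may be dropped.
\end{theorem}

\begin{remark}
This is Theorem~1 of \cite{lmt}, except that the arXiv version of that paper, which is the one we refer to, omits the factor $T^{1/4}/\sqrt\kappa$. The statement cannot hold for all $T$ without a factor. Indeed, for $x=0$ the law of $\theta_n$ does not depend on $T$, while $W(\ell_T)/\ell_T$ scales like $T^{-1/4}$. The factor is lost there because the constants are computed for $T=1$, and because Jacod's theorem is quoted with a variance in place of its square root. Our constant agrees with \cite[Theorem~1]{lm}.
\end{remark}

Until Section~\ref{sec:skew}, $X$ is a Brownian motion.

\subsection{The first two derivatives of the log-likelihood}

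Up to sign and normalization, the first two derivatives of $\log Z_n$ at $0$ are
\begin{equation*}
S_n=\Delta^{1/4}\sum_{j=1}^nh_j,
\qquad
V_n=\Delta^{1/2}\sum_{j=1}^nh_j^2 .
\end{equation*}

\begin{proposition}\label{prop}
As $n\to\infty$:
\begin{itemize}
\item[\rm(a)] $V_n\to\kappa\ell_T$ in $L^2$;
\item[\rm(b)] $\EE[Ye^{\ii uS_n}]\to\EE[Ye^{-u^2\kappa\ell_T/2}]$ for every $u\in\RR$ and every bounded, complex, $\cF$-measurable $Y$.
\end{itemize}
\end{proposition}

Both parts use the following estimate. Write $\cF_j=\sigma(X_t\colon t\leq j\Delta)$ and
\begin{equation*}
\eta_j=h_j^2-\kappa\,\frac{\ell_{j\Delta}-\ell_{(j-1)\Delta}}{\sqrt\Delta},
\qquad\text{so that}\qquad
V_n-\kappa\ell_T=\sqrt\Delta\sum_{j=1}^n\eta_j .
\end{equation*}

\begin{lemma}\label{lem:decay}
There is an absolute constant $C$ such that, for $0\leq j<k\leq n$,
\begin{equation*}
\EE\bigl[h_k^2+|\eta_k|+\eta_k^2\bigm|\cF_j\bigr]\leq\frac C{\sqrt{k-j}},
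\qquad
\bigl|\EE[\eta_k\mid\cF_j]\bigr|\leq\frac C{k-j}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider first one step of length $1$. Let $\EE_y$ refer to a Brownian motion started at $y$, and set
\begin{gather*}
H=h(X_0,X_1),\qquad \eta=H^2-\kappa\ell_1,\\
g(y)=\EE_y[\eta],\qquad G(y)=\EE_y[H^2+|\eta|+\eta^2].
\end{gather*}
By \eqref{eq:q}, and by the strong Markov property at the hitting time $\tau$ of $0$,
\begin{gather*}
\EE_y|H|=\int p(1,|y|+|z|)\vd z\leq e^{-y^2/2},\\
\EE_y[\ell_1^r]\leq\PP_y(\tau\leq1)\,\EE_0[\ell_1^r]\leq e^{-y^2/2}\qquad(r=1,2).
\end{gather*}
As $|H|\leq1$, it follows that $|g(y)|\leq G(y)\leq ce^{-y^2/2}$ for an absolute constant $c$. Moreover $\int\EE_y[H^2]\vd y=\kappa$ and $\int\EE_y[\ell_1]\vd y=\int\!\int_0^1p(t,y)\vd t\vd y=1$. Hence $\int g=0$.

Now let $m=k-j-1$, and use scaling and the Markov property. If $m=0$, the two conditional expectations are $G(\xi_j)$ and $g(\xi_j)$, which are bounded by $c$. If $m\geq1$, the quantities to be estimated are
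\begin{gather*}
\int G(y)\,p(m,\xi_j-y)\vd y\leq\frac1{\sqrt m}\int G(y)\vd y,\\
\Bigl|\int g(y)\bigl(p(m,\xi_j-y)-p(m,\xi_j)\bigr)\vd y\Bigr|\leq\frac1m\int|y|\,G(y)\vd y .
\end{gather*}
Here we used $\int g=0$, $p(m,\cdot)\leq1/\sqrt m$ and $|\partial_yp(m,\cdot)|\leq1/m$. Since $m\geq(k-j)/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(a)]
Expand the square and apply Lemma~\ref{lem:decay}:
\begin{align}
\EE\bigl[(V_n-\kappa\ell_T)^2\bigr]
&=\Delta\sum_{j=1}^n\EE\Bigl[\eta_j^2+2\eta_j\sum_{k=j+1}^n\EE[\eta_k\mid\cF_j]\Bigr]\label{eq:square}\\
&\leq\frac Tn\sum_{j=1}^n\frac C{\sqrt j}\bigl(1+2C(1+\log n)\bigr).\notag
\end{align}
This is $O(n^{-1/2}\log n)$.
\end{proof}

\subsection{The contrast function at an imaginary point}

Fix $u\in\RR$. Since $Z_n$ is a polynomial, we may define
\begin{equation*}
M_n=Z_n(\ii u\Delta^{1/4})=\prod_{j=1}^n\bigl(1+\ii u\Delta^{1/4}h_j\bigr).
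\end{equation*}

\begin{lemma}\label{lem:weak}
The sequence $(M_n)$ is bounded in $L^2$, and $\EE[YM_n]\to\EE[Y]$ for every $Y\in L^2(\Omega,\cF,\PP)$.
\end{lemma}

\begin{proof}
Expand the product $|M_n|^2=\prod_j(1+u^2\sqrt\Delta\,h_j^2)$. For indices $0=j_0<j_1<\dots<j_r\leq n$ with gaps $m_k=j_k-j_{k-1}$, successive conditioning and Lemma~\ref{lem:decay} give, for any $\lambda>0$,
\begin{equation*}
\EE[h_{j_1}^2\dotsm h_{j_r}^2]\leq\prod_{k=1}^r\frac C{\sqrt{m_k}}
\leq e^{\lambda T}\prod_{k=1}^r\frac{Ce^{-\lambda m_k\Delta}}{\sqrt{m_k}},
\end{equation*}
because $\sum_km_k\Delta\leq T$. Summing over all gaps and over $r$,
\begin{equation*}
\EE|M_n|^2\leq e^{\lambda T}\sum_{r\geq0}\Bigl(Cu^2\sum_{m\geq1}\Delta\frac{e^{-\lambda m\Delta}}{\sqrt{m\Delta}}\Bigr)^r .
\end{equation*}
The inner sum is at most $\int_0^\infty t^{-1/2}e^{-\lambda t}\vd t=\sqrt{\pi/\lambda}$. Choosing $\lambda$ with $Cu^2\sqrt{\pi/\lambda}\leq1/2$, we get $\EE|M_n|^2\leq2e^{\lambda T}$ for all $n$.

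For the second claim, we may replace $Y$ by its conditional expectation given $(X_t)_{t\leq T}$. By the bound just proved and density, we may then assume that $Y=f(X_{s_1},\dots,X_{s_r})$, with $f$ bounded and continuous and $0<s_1<\dots<s_r=T$. Round each $s_k$ up to a grid point $t_k$, and put $t_0=0$. These points are distinct for large $n$, and $Y_n=f(X_{t_1},\dots,X_{t_r})$ tends to $Y$ in $L^2$.

For $\theta\in[-1,1]$, the Chapman--Kolmogorov equation for $q_\theta$ integrates out all the other observations:
\begin{equation}\label{eq:ck}
\EE[Y_nZ_n(\theta)]
=\EE\Bigl[Y_n\prod_{k=1}^r\frac{q_\theta}{q_0}(t_k-t_{k-1},X_{t_{k-1}},X_{t_k})\Bigr].
\end{equation}
Both sides are polynomials in $\theta$, so \eqref{eq:ck} holds for every complex $\theta$. By \eqref{eq:q}, each of the $r$ factors on the right is within $|\theta|$ of $1$. Taking $\theta=\ii u\Delta^{1/4}$, we obtain
\begin{equation*}
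\bigl|\EE[Y_nM_n]-\EE[Y_n]\bigr|\leq\|f\|_\infty\bigl((1+|u|\Delta^{1/4})^r-1\bigr)\to0 .
\end{equation*}
Finally, $\EE[(Y-Y_n)(M_n-1)]\to0$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(b)]
For real $y$ we have $1+\ii y=e^{\ii y+y^2/2+R(y)}$, where $R(0)=0$ and $R'(y)=-\ii y^2/(1+\ii y)$, so that $|R(y)|\leq|y|^3$. Therefore
\begin{equation*}
M_n=e^{\ii uS_n+u^2V_n/2+R_n},\qquad|R_n|\leq|u|^3\Delta^{1/4}V_n .
\end{equation*}
By (a), $e^{-u^2\kappa\ell_T/2}M_n-e^{\ii uS_n}$ tends to $0$ in probability. It is bounded in $L^2$, so it tends to $0$ in $L^1$. Hence
\begin{equation*}
\EE[Ye^{\ii uS_n}]=\EE[Ye^{-u^2\kappa\ell_T/2}M_n]+o(1),
\end{equation*}
and we conclude by applying Lemma~\ref{lem:weak} to $Ye^{-u^2\kappa\ell_T/2}$.
\end{proof}

\subsection{A simple estimator}

As in \cite{lmt}, we compare the MLE with the explicit statistic
\begin{equation*}
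a_n=\frac{\sum_jh_j}{\sum_jh_j^2}=\Delta^{1/4}\frac{S_n}{V_n}.
\end{equation*}
The comparison is deterministic and includes the case $\theta_n=\pm1$.

\begin{lemma}\label{lem:mle}
We have $|\theta_n-a_n|\leq2a_n^2$.
\end{lemma}

\begin{proof}
Changing the signs of all the $h_j$ if necessary, assume $\theta_n\geq0$. Since $Z_n(\theta_n)\geq Z_n(0)=1$, every $1+\theta_nh_j$ is positive. The derivative
\begin{equation}\label{eq:score}
(\log Z_n)'(\theta_n)=\sum_jh_j-\theta_n\sum_j\frac{h_j^2}{1+\theta_nh_j}
\end{equation}
is nonnegative, and it vanishes if $\theta_n<1$. As $1-\theta_n\leq1+\theta_nh_j\leq1+\theta_n$, this gives
\begin{equation*}
a_n(1-\theta_n)\leq\theta_n\leq a_n(1+\theta_n),
\end{equation*}
the left inequality being trivial if $\theta_n=1$. Thus $0\leq\theta_n\leq2a_n$ and $|\theta_n-a_n|\leq a_n\theta_n\leq2a_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
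Since $\indicator_{A_n}\to\indicator_A$ and $\PP(A)>0$, we may replace $A_n$ by $A$. By linearity, it then suffices to prove convergence in law under each probability measure $\QQ=Y\indicator_A\cdot\PP$, with $Y$ positive, bounded and $\cF$-measurable.

Apply Proposition~\ref{prop}(b) to $Y\indicator_Ae^{\ii v\ell_T}$, for $v\in\RR$. It says that, under $\QQ$, the characteristic function of $(S_n,\ell_T)$ converges to that of $(\sqrt\kappa\,W(\ell_T),\ell_T)$. With (a) and Slutsky's lemma,
\begin{equation}\label{eq:joint}
(S_n,V_n)\to\bigl(\sqrt\kappa\,W(\ell_T),\kappa\ell_T\bigr)\quad\text{in law under }\QQ .
\end{equation}
As $\QQ(\ell_T>0)=1$, the ratio $S_n/V_n$ converges in law to $W(\ell_T)/(\sqrt\kappa\,\ell_T)$. By Lemma~\ref{lem:mle},
\begin{equation}\label{eq:close}
\bigl|\Delta^{-1/4}\theta_n-S_n/V_n\bigr|\leq2\Delta^{1/4}(S_n/V_n)^2\to0
\end{equation}
in $\QQ$-probability. Since $n^{1/4}=T^{1/4}\Delta^{-1/4}$, the theorem is proved.
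\end{proof}

\section{The limit distribution}\label{sec:limit}

The constant has a closed form. Split \eqref{eq:kappa} according to the sign of $yz$, and substitute $z=ty$:
\begin{align*}
\kappa&=\sqrt{\frac2\pi}\int_0^\infty\!\!\int_0^\infty
\Bigl(e^{-(y+z)^2/2}+e^{-(y^2+6yz+z^2)/2}\Bigr)\vd y\vd z\\
&=\sqrt{\frac2\pi}\int_0^\infty\Bigl(\frac1{(1+t)^2}+\frac1{1+6t+t^2}\Bigr)\vd t
=\frac{\sqrt2+\log(1+\sqrt2)}{\sqrt\pi}\approx1.295 .
\end{align*}
For $x=0$ and any $T$, the limit in Theorem~\ref{thm:main} thus has the law of $N/\sqrt{\kappa|N'|}$, where $N$ and $N'$ are independent standard Gaussian variables.

For a test of $\theta=0$, neither $\kappa$ nor the local time is needed. By \eqref{eq:joint} and \eqref{eq:close}, conditionally on $A_n$, the Wald statistic $\theta_n(\sum_jh_j^2)^{1/2}$ converges in law to $W(\ell_T)/\sqrt{\ell_T}$, which is standard Gaussian given $A$.

\section{Further observations on the likelihood}\label{sec:more}

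Nothing in this section is needed for Theorem~\ref{thm:main}. It shows that the shorter route also leads to two known refinements.

\subsection{Asymptotic development of the MLE}

In \cite{lmt}, Theorem~\ref{thm:main} is deduced from a development to all orders (Theorem~2 there). Set $c_n^{(k)}=(-1)^{k-1}\sum_jh_j^{k+1}/\sum_jh_j^2$, $d_n^{(1)}=1$ and
\begin{equation*}
d_n^{(m)}=-\sum_{k=2}^mc_n^{(k)}\sum_{\substack{i_1,\dots,i_k\geq1\\ i_1+\dots+i_k=m}}d_n^{(i_1)}\dotsm d_n^{(i_k)}\qquad(m\geq2).
\end{equation*}

\begin{theorem}
For each $m\geq1$ there is a constant $K_m$, depending only on $m$, such that
\begin{equation}\label{eq:dev}
\Bigl|\theta_n-\sum_{k=1}^md_n^{(k)}a_n^k\Bigr|\leq K_m|a_n|^{m+1}.
\end{equation}
Conditionally on $A$, the right side is $O_\PP(n^{-(m+1)/4})$, each $d_n^{(k)}$ converges in probability to a constant, and $d_n^{(2)}=O_\PP(n^{-1/4})$.
\end{theorem}

\begin{proof}
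As $|c_n^{(k)}|\leq1$, each $d_n^{(k)}$ is bounded in terms of $k$ alone, so \eqref{eq:dev} is trivial when $|a_n|>1/4$. Otherwise, Lemma~\ref{lem:mle} gives $|\theta_n|\leq2|a_n|\leq1/2$. Then \eqref{eq:score} vanishes, and a geometric series yields
\begin{equation*}
\theta_n=a_n-\sum_{k=2}^mc_n^{(k)}\theta_n^k+O(|a_n|^{m+1}),
\end{equation*}
with a constant depending only on $m$. Inserting the development of order $m-1$ on the right proves \eqref{eq:dev} by induction. We have already seen that $a_n=O_\PP(n^{-1/4})$ on $A$.

The proofs of Lemma~\ref{lem:decay} and Proposition~\ref{prop}(a) are unchanged if $h^2$ is replaced by a higher power of $h$ in the definitions of $\kappa$, $\eta_j$ and $V_n$. So each $c_n^{(k)}$, and therefore each $d_n^{(k)}$, converges in probability on $A$ to a constant.

For the third power, $\eta_j=h_j^3$ and $g$ is odd, because $h(-y,-z)=-h(y,z)$. The inequality $|p(t,\xi-y)-p(t,\xi+y)|\leq2|\xi y|\,t^{-3/2}$ then gives
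\begin{equation*}
\sum_{k>j}\bigl|\EE[\eta_k\mid\cF_j]\bigr|\leq C'(1+|\xi_j|)
\end{equation*}
for an absolute constant $C'$. Also $\EE_y[|H|(1+|X_1|)]\leq2e^{-y^2/2}$, so $\EE[|h_j|(1+|\xi_j|)]=O(j^{-1/2})$ as in Lemma~\ref{lem:decay}. Expanding as in \eqref{eq:square}, we find $\EE[(\sum_jh_j^3)^2]=O(\sqrt n)$. Hence $d_n^{(2)}=\sum_jh_j^3/\sum_jh_j^2$ is $O_\PP(n^{-1/4})$ on $A$.
\end{proof}

\subsection{Non-zero skewness}\label{sec:skew}

For $x=0$, the next statement is \cite[Theorem~1]{lm}.

\begin{theorem}
Let the true parameter be $\theta\in(-1,1)$, and put $w(y)=1+\theta\sgn(y)$. The convergence in Theorem~\ref{thm:main} holds for $n^{1/4}(\theta_n-\theta)$, with $\kappa$ replaced by
\begin{equation*}
\kappa_\theta=\iint_{\RR^2}\Bigl(\frac{h(y,z)}{1+\theta h(y,z)}\Bigr)^2w(y)\,q_\theta(1,y,z)\vd y\vd z .
\end{equation*}
\end{theorem}

\begin{proof}
Let $\rho=1-|\theta|$ and $\tilde h=\rho h/(1+\theta h)$. Then $|\tilde h|\leq|h|$ and
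\begin{equation*}
q_{\theta+\rho\zeta}(t,y,z)=q_\theta(t,y,z)\bigl(1+\zeta\tilde h(y/\sqrt t,z/\sqrt t)\bigr),\qquad\zeta\in[-1,1].
\end{equation*}
This has the form \eqref{eq:q}. We run Section~\ref{sec:mle} for the parameter $\zeta$, with $(q_\theta,\tilde h,\rho^2\kappa_\theta)$ in place of $(q_0,h,\kappa)$. Only Lemma~\ref{lem:decay} has to be checked again.

The law of $|X|$, and so that of $\ell$, does not depend on $\theta$, and $q_\theta\leq2q_0$. Thus the Gaussian bound on $G$ and the first estimate persist with other constants. Since $\EE_y[\ell_1]$ is even in $y$, we now have $\int gw=0$. The second estimate follows from this and from
\begin{equation*}
|q_\theta(m,\xi,y)-w(y)p(m,\xi)|\leq2|y|/m,
\end{equation*}
which is the mean value theorem applied to the two terms of \eqref{eq:q}.

We obtain the limit theorem for the maximizer $\zeta_n\in[-1,1]$, with constant $\rho^2\kappa_\theta$. In particular $\PP(|\zeta_n|<1\mid A)\to1$. When $|\zeta_n|<1$, concavity gives $\theta_n=\theta+\rho\zeta_n$, and the result follows.
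\end{proof}

\section{Conclusion}

The proof is short because the transition density is affine in $\theta$, with a slope bounded by the density at $\theta=0$. The likelihood is therefore a product of factors $1+\theta h_j$ with $|h_j|\leq1$. On the real axis this form locates the maximum, and on the imaginary axis it gives the characteristic function of the score. The argument is specific to the likelihood: it does not replace the central limit theorems of \cite{jacod,mazzonetto} for general functionals of the observations.

\section{Appendix}

We use the following standard facts.
\begin{enumerate}
\item For $\theta\in[-1,1]$, the SBm is a Markov process with transition density \eqref{eq:q} \cite{walsh,lejay}. In particular,
\begin{equation*}
\int q_\theta(s,y,v)\,q_\theta(t,v,z)\vd v=q_\theta(s+t,y,z).
\end{equation*}
\item Let $X$ be a Brownian motion and $\tau$ its hitting time of $0$ \cite[Chapters III and VI]{revuz}. Then $\PP_y(\tau\leq1)=\PP(|B_1|\geq|y|)\leq e^{-y^2/2}$. The local time $\ell$ is a continuous additive functional, zero up to $\tau$ and positive afterwards, and $\EE_y[\ell_1]=\int_0^1p(t,y)\vd t$. Under $\PP_0$, $\ell_t$ has the law of $|B_t|$. The process $X_{t\Delta}/\sqrt\Delta$ is a Brownian motion with local time $\ell_{t\Delta}/\sqrt\Delta$.
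\item (Used only in Section~\ref{sec:skew}.) The SBm has the same scaling property, and its absolute value is a reflected Brownian motion \cite{harrison,lejay}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{hall}
P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, New York, 1980.

\bibitem{harrison}
J.~M.~Harrison and L.~A.~Shepp, \emph{On skew Brownian motion}, Ann. Probab. \textbf{9} (1981), 309--313.

\bibitem{jacod}
J.~Jacod, \emph{Rates of convergence to the local time of a diffusion}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998), 505--544.

\bibitem{khas}
R.~Z.~Khas'minskii, \emph{On positive solutions of the equation $\mathfrak{A}u+Vu=0$}, Theory Probab. Appl. \textbf{4} (1959), 309--318.

\bibitem{lejay}
A.~Lejay, \emph{On the constructions of the skew Brownian motion}, Probab. Surv. \textbf{3} (2006), 413--466.

\bibitem{delta}
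A.~Lejay and S.~Mazzonetto, \emph{Beyond the delta method}, arXiv:2207.13954.

\bibitem{lm}
A.~Lejay and S.~Mazzonetto, \emph{Maximum likelihood estimator for skew Brownian motion: the convergence rate}, arXiv:2302.02954.

\bibitem{lmt}
A.~Lejay, E.~Mordecki and S.~Torres, \emph{Is a Brownian motion skew?}, arXiv:1101.0933 (2011). Journal version: Scand. J. Stat. \textbf{41} (2014), 346--364.

\bibitem{lmt2}
A.~Lejay, E.~Mordecki and S.~Torres, \emph{Two consistent estimators for the skew Brownian motion}, ESAIM Probab. Stat. \textbf{23} (2019), 567--583.

\bibitem{mazzonetto}
S.~Mazzonetto, \emph{Rates of convergence to the local time of Oscillating and Skew Brownian Motions}, arXiv:1912.04858.

\bibitem{mcleish}
D.~L.~McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. \textbf{2} (1974), 620--628.

\bibitem{owen}
A.~Owen, \emph{Empirical likelihood ratio confidence regions}, Ann. Statist. \textbf{18} (1990), 90--120.

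\bibitem{revuz}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\bibitem{walsh}
J.~B.~Walsh, \emph{A diffusion with a discontinuous local time}, Ast\'erisque \textbf{52--53} (1978), 37--45.

\end{thebibliography}

\end{document}
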